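\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\der}{{\rm d}}
\newcommand{\U}{{\cal U}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\re}{{\rm Re}}
\newcommand{\Jp}{J^+_{{\rm e}^{i\phi}}}
\newcommand{\op}{\omega^+_{{\rm e}^{i\phi}}}
\begin{document}

\title{THE NUROWSKI--PRZANOWSKI EXAMPLE\\ FROM TWO K\"AHLER POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The whole curvature of the Ricci-flat almost-K\"ahler non-K\"ahler example of
Nurowski and Przanowski, and with it their theorem, is obtained from one
application of the chain rule.
\end{abstract}

1. Consider a Riemannian 4-manifold with metric $g$ and an orthogonal almost
complex structure $J$, and put $\omega(X,Y)=g(X,JY)$. The pair $(g,J)$ is
\emph{almost-K\"ahler} when $\der\omega=0$, and \emph{K\"ahler} when $J$ is
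integrable as well. In the second case $J$ is parallel. The orientation induced
by $J$ is that of $\omega\wedge\omega$.

Interest in the difference between the two notions goes back to \cite{Go}.

{\bf Goldberg's Conjecture}\\
{\it If $(g,J)$ is almost-K\"ahler, $g$ is Einstein and the manifold is compact,
then $J$ is integrable.}

Sekigawa \cite{Se} confirmed this when the Einstein constant is non-negative.
Nurowski and Przanowski \cite{NP} showed that it fails without compactness. They
found a Ricci-flat anti-self-dual metric of type D which carries a circle of
almost-K\"ahler non-K\"ahler structures. Tod (see \cite{Ar}) recovered and
generalized the example using the Gibbons--Hawking ansatz, and Apostolov,
Armstrong and Dr\u{a}ghici \cite{AAD} did so using LeBrun's ansatz.

This note gives a simpler proof of all the assertions of
\cite[Theorem 1]{NP}, which is restated at the end of paragraph 4. The metric
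$g$ lives on a domain $\{\rho>0\}$. Up to constant factors, $\rho^{3/2}$ is a
K\"ahler potential for $g$, while $\rho^{1/2}$ is a K\"ahler potential for
$g/\rho$ in the opposite orientation. Each half of the Weyl tensor is therefore
given by a scalar curvature, and each scalar curvature by a $2\times2$
determinant. The origins of the ingredients are discussed in paragraph 5.

2. For 1-forms we write $\beta\wedge\gamma=\beta\otimes\gamma-\gamma\otimes\beta$,
$\beta\gamma=\frac12(\beta\otimes\gamma+\gamma\otimes\beta)$ and
$|\beta|^2=\beta\bar\beta$.

On an oriented Riemannian 4-manifold with scalar curvature $s$, the curvature
operator on $\Lambda^2=\Lambda^+\oplus\Lambda^-$ has diagonal blocks
$W^\pm+s/12$, where $W^\pm$ are the trace-free halves of the Weyl tensor. A change
of orientation exchanges $W^+$ and $W^-$. Multiplying the metric by a positive
function divides the endomorphisms $W^\pm$ by that function
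\cite[Chapter 1]{Be}.

The metric is \emph{anti-self-dual} if $W^+=0$. The tensor $W^-$ is of
\emph{type D} if its eigenvalues are $(2\mu,-\mu,-\mu)$ with $\mu\ne0$. (This is
the usual translation of the spinorial definition in \cite{NP}. The principal
spinor directions are the zeros of $\langle W^-\sigma,\sigma\rangle$ on the conic
$\sigma_1^2+\sigma_2^2+\sigma_3^2=0$. For these eigenvalues the form restricts to
$3\mu\sigma_1^2$, so its zeros coincide in pairs.)

Given complex coordinates $\zeta=(\zeta_1,\zeta_2)$ and a real function $P$, let
$$
L_\zeta(P)=\sum_{j,k}\frac{\partial^2P}{\partial\zeta_j\,\partial\bar\zeta_k}\,
\der\zeta_j\,\der\bar\zeta_k .
$$
We need two textbook facts on K\"ahler metrics; see \cite[Chapter 2]{Be} and
\cite{De}.

\begin{lemma}\mbox{}
\begin{itemize}
\item[{\bf i)}] If $L_\zeta(P)$ is positive definite, it is a K\"ahler metric for
the complex structure defined by $\zeta$. Its Ricci tensor is
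$-2L_\zeta(\log D)$, where
$D=\det(\partial^2P/\partial\zeta_j\partial\bar\zeta_k)$.
\item[{\bf ii)}] On a K\"ahler surface, oriented by its complex structure, the
self-dual Weyl tensor has eigenvalues $\frac{s}{12}(2,-1,-1)$.
\end{itemize}
\end{lemma}

Part i) is the standard formula for the Ricci form. For ii), note that $J$ is
parallel, so the curvature operator takes values in the $(1,1)$-forms, that is, in
$\mathbb R\omega\oplus\Lambda^-$. The symmetric block $W^++s/12$ thus has rank at
most one. Its trace is $s/4$, so its eigenvalues are $(s/4,0,0)$.

3. Let $z=(z_1,z_2)$ be the standard coordinates on $\mathbb C^2$, with
$\partial_k=\partial/\partial z_k$ and
$\partial_{\bar k}=\partial/\partial\bar z_k$. Put
$$
\rho=z_1+\bar z_1-2|z_2|^2,\qquad \alpha=\der z_1-2\bar z_2\,\der z_2 ,
$$
and let $\U'$ be any open set on which $\rho>0$. The tensors of \cite{NP} are
\begin{equation}\label{g}
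g=\rho^{-1/2}|\alpha|^2+4\rho^{1/2}|\der z_2|^2
\end{equation}
and, for a constant $\phi\in[0,2\pi[$,
\begin{equation}\label{J}
\Jp=2\re\Big\{i{\rm e}^{i\phi}\Big[\frac{1}{2\rho^{1/2}}\,\alpha\otimes
(\partial_{\bar2}+2z_2\partial_{\bar1})
-2\rho^{1/2}\,\der z_2\otimes\partial_{\bar1}\Big]\Big\}.
\end{equation}

We begin with the linear algebra, in the coframe used in \cite{NP}. Set
$f=(4\rho)^{-1/4}$, $M=f\alpha$ and $N=f^{-1}\der z_2$. The dual frame consists of
$m=f^{-1}\partial_1$, $n=f(\partial_2+2\bar z_2\partial_1)$ and their conjugates.
With $u=i{\rm e}^{i\phi}$ we have
$$
g=2|M|^2+2|N|^2,\qquad \Jp=2\re\{u(M\otimes\bar n-N\otimes\bar m)\}.
$$
On the components $(a,b)=(M(X),N(X))$ of a real vector $X$, the tensor $\Jp$ acts
by $(a,b)\mapsto\bar u(-\bar b,\bar a)$. This is an isometry with square $-1$, and
$g(X,\Jp X')=2\re\{u(ba'-ab')\}$. Since $N\wedge M=\der z_2\wedge\der z_1$, the
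fundamental form is
\begin{equation}\label{om}
\op=2\re\{uN\wedge M\}=i({\rm e}^{i\phi}\der z_2\wedge\der z_1
-{\rm e}^{-i\phi}\der\bar z_2\wedge\der\bar z_1).
\end{equation}
It has constant coefficients, so it is closed. Its square is $2\nu$, where
$\nu=\der z_1\wedge\der z_2\wedge\der\bar z_1\wedge\der\bar z_2$ is four times the
standard volume form of $\mathbb C^2$. This proves the next lemma.

\begin{lemma}
Each pair $(g,\Jp)$ is almost-K\"ahler, has fundamental form {\rm(\ref{om})}, and
induces the same orientation as the complex coordinates $z$.
\end{lemma}

4. Define a second system of complex coordinates by
$$
w_1=z_1-2|z_2|^2,\qquad w_2=\bar z_2 .
$$
The map $z\mapsto w$ is a diffeomorphism of $\mathbb C^2$. It reverses orientation,
because $\der w_1\wedge\der w_2\wedge\der\bar w_1\wedge\der\bar w_2=-\nu$. We orient
$\U'$ by $w$. As in \cite{NP}, the labels $W^\pm$ then refer to the orientation
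opposite to that of $\Jp$.

Substitution shows that $\rho$ and $\alpha$ have the same form in the two systems,
except for a sign:
$$
\rho=\zeta_1+\bar\zeta_1+2\varepsilon|\zeta_2|^2,\qquad
\alpha=\der\zeta_1+2\varepsilon\bar\zeta_2\,\der\zeta_2,\qquad
(\zeta,\varepsilon)=(w,+1)\ \mbox{ or }\ (z,-1).
$$
In both systems $\alpha$ is the $(1,0)$-part of $\der\rho$, and
$|\der\zeta_2|^2=|\der z_2|^2$. For any smooth real function $F$ the chain rule
therefore gives
\begin{equation}\label{key}
L_\zeta(F(\rho))=F''(\rho)\,|\alpha|^2+2\varepsilon F'(\rho)\,|\der z_2|^2 .
\end{equation}
The determinant $D$ of this form is the product of its two coefficients, since
$\alpha\wedge\der\zeta_2=\der\zeta_1\wedge\der\zeta_2$.

\emph{The first potential.} By (\ref{key}),
$$
L_w\big(\tfrac43\rho^{3/2}\big)=\rho^{-1/2}|\alpha|^2+4\rho^{1/2}|\der z_2|^2=g,
\qquad D=4 .
$$
By Lemma 1 i), $g$ is K\"ahler with respect to $w$ and Ricci-flat. By Lemma 1 ii),
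$W^+=0$.

\emph{The second potential.} Again by (\ref{key}),
$$
L_z\big(-4\rho^{1/2}\big)=\rho^{-3/2}|\alpha|^2+4\rho^{-1/2}|\der z_2|^2=g/\rho,
\qquad D=4\rho^{-2} .
$$
So $\hat g=g/\rho$ is K\"ahler with respect to $z$. Lemma 1 i) and (\ref{key}) give
$$
\Ric(\hat g)=4L_z(\log\rho)=-4\rho^{-2}|\alpha|^2-8\rho^{-1}|\der z_2|^2 ,
$$
whose $\hat g$-trace is $\hat s=2(-4-2)\rho^{-1/2}=-12\rho^{-1/2}$. The coordinates
$z$ are negatively oriented, so Lemma 1 ii) says that $W^-(\hat g)$ has eigenvalues
$\rho^{-1/2}(-2,1,1)$. Hence, for $g=\rho\hat g$,
\begin{equation}\label{W}
W^-\ \mbox{ has eigenvalues }\ \rho^{-3/2}(-2,1,1).
\end{equation}
In particular $W^-$ is of type D at every point.

\emph{Non-integrability.} Suppose that some $\Jp$ were integrable on a non-empty
open set. By Lemma 2 it would be a negatively oriented K\"ahler structure for $g$
there. Since $s=0$, Lemma 1 ii) would give $W^-=0$ on that set, contrary to
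(\ref{W}).

The theorem of Nurowski and Przanowski is now proved.

\begin{theorem}
On any open set $\U'\subset\mathbb C^2$ where $z_1+\bar z_1-2|z_2|^2>0$, the metric
{\rm(\ref{g})} satisfies $\Ric=0$ and $W^+=0$, and $W^-$ is everywhere of type D.
For every $\phi\in[0,2\pi[$ the tensor $\Jp$ of {\rm(\ref{J})} is an almost-K\"ahler
structure for $g$, with fundamental form {\rm(\ref{om})}. No structure in this
circle is K\"ahler, even on a non-empty open subset of $\U'$.
\end{theorem}

5. Neither K\"ahler structure is new. The one defined by $w$ appears, without
holomorphic coordinates or a potential, in paragraph 6 of \cite{NP}, where it is
noted after the theorem and plays no part in the proof. The potential $\rho^{3/2}$
is a local form of Calabi's ansatz \cite{Ca} over a flat curve; its relation to the
Gibbons--Hawking metric with a linear harmonic function is explained in
\cite[\S2]{HSVZ}. Derdzi\'nski \cite{De} proved that an Einstein metric with a
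half-Weyl tensor of type D is locally conformally K\"ahler, which predicts
$\hat g$ once Theorem 1 is known. The closest earlier work is that of Apostolov,
Calderbank and Gauduchon \cite{ACG1}, \cite[\S3.2]{ACG2}. In their language
$(g,\hat g)$ is an ambik\"ahler pair of Calabi type, and they point out that both
half-Weyl tensors of an ambik\"ahler pair are degenerate. What is added here is
formula (\ref{key}), which yields both metrics and both Ricci tensors at once, and
its use to prove the whole of Theorem 1. Of the results in these papers, only the
elementary Lemma 1 ii) is used.

6. We end by comparing the proofs. In \cite{NP}, Ricci-flatness and type D come
from a quoted reduction of the type D Einstein equations to a nonlinear equation of
second order. Anti-self-duality comes from the Gibbons--Hawking theorem, and
non-integrability from quoted results relating hermitian structures to the Weyl
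spinor. The construction in \cite{Ar} and \cite[\S4.2]{AAD} avoids the reduction
and produces more examples. It still relies on the curvature theory of the ansatz,
and it leaves the type of $W^-$ to be found separately. The argument above replaces
all of this by (\ref{key}) and Lemma 1. It solves no differential equation, and
computes no connection form and no Nijenhuis tensor.

\end{document}
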